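# Dynamical quantum phase transitions and collapse times of a quenched interacting superfluid in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collapse and revival oscillations in the Bose–Hubbard model at unit filling, in any dimension, starting from the exact ground state at weak interaction. We prove that near each collapse the Loschmidt rate function approaches an explicit function with a kink, with an error bound independent of the volume. If the final on-site energy is continued linearly above a large occupation, the Loschmidt amplitude has exact real zeros at fixed nonzero initial interaction. We also determine the period of these dynamical quantum phase transitions and the period of the collapses. They agree at zero final hopping, but in the weak-coupling limit they shift in opposite directions at first order in the hopping.

***Introduction.—*** A superfluid quenched to strong interactions loses and regains its phase coherence periodically [1]. Łącki and Heyl [2] simulated this quench in chains of about a hundred sites. They found sharpening peaks in the Loschmidt rate function and identified them as dynamical quantum phase transitions (DQPTs) [3]. They concluded that the DQPTs set the period of the oscillations, and they left higher dimensions open.

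Other studies of bosonic DQPTs use numerics [4] or the hard-core limit [5,6]. Cluster expansions control Loschmidt amplitudes of product states at short times [7]. The effect of residual hopping on the revivals was studied in Refs. [8,9], and Ref. [9] found a shift linear in the hopping. We know of no rigorous result on DQPTs for an interacting soft-core superfluid as the initial state.

The obstacle is that the amplitude is exponentially small through cancellations. Closeness of the initial state to a product state in energy, or in local observables, says nothing about it. Exponential bounds on excitations are known in mean-field and Gross–Pitaevskii scaling limits [10], but here the volume must grow at fixed coupling.

In this work we treat the exact ground state, without assuming a gap or condensation. We first prove a sharp upper bound on the amplitude. We then use subharmonicity to turn it into a lower bound.

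***Model and setup.—*** Consider $N=V=L^d$ bosons on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with
$$
H=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+U\sum_x v(n_x),\qquad v(n)=\tfrac12n(n-1).
$$
The initial state $\psi$ is the ground state for $J=1$, $U=u>0$. After the quench, $U=1$ and $J=s$. In the notation of Ref. [2], $s_i=1/u$ and $s_f=s$.

In the final Hamiltonian only, we also allow $v(n)=v(n_*)+n_*(n-n_*)$ for $n>n_*$, where $n_*$ is a large integer. The standard model is $n_*=\infty$.

***Dynamical quantum phase transitions.—*** The Loschmidt amplitude and rate function are
$$
\mathcal G(t,s)=\langle\psi|e^{-itH}|\psi\rangle,\qquad \lambda=-V^{-1}\log|\mathcal G|^2 .
$$
A DQPT is signalled by a kink of $\lambda$, or by zeros of $\mathcal G$ (Fisher zeros) reaching real times [3]. We will express both through the single-site function
$$
F(z,t)=\sum_{n\ge0}e^{-itv(n)}\frac{z^n}{n!}.
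$$
Lemma 3 constructs $g(z,t,s)=\log F+O(s)$, the logarithm per site of the amplitude between two uniform coherent states.

Let $t_k^0=(2k+1)\pi$. At these times, for $n_*=\infty$, we have $F=\cos z+\sin z$. The non-real critical points of $F/z$ are $z_*$ and $\bar z_*$, where
$$
z_*=\tan(z_*+\pi/4),\qquad z_*\approx0.227+1.081\,i .
$$
Near $(t_k^0,0)$ they continue to critical points $z_\pm$ of $g-\log z$. Define
$$
f_\pm=g(z_\pm)-\log z_\pm-1,\qquad \lambda_0=-2\max_\pm\operatorname{Re}f_\pm .
$$

***Results.—*** Fix $d\ge1$ and $k\ge0$. Throughout, $u$ is small and $L\ge2u^{-1/7}$. In particular, $L\to\infty$ may be taken at fixed $u$.

**Theorem 1 (rate function).** *There are $n_0,\delta,s_0,C>0$ such that the following holds for $n_0\le n_*\le\infty$ in the rectangle $|t-t_k^0|<\delta$, $|s|<s_0$.*

*(a) The function $\lambda_0$ has a kink along a smooth curve $t=t_k(s)$ with $t_k(0)=t_k^0$. For $n_*=\infty$ and $s=0$, its slope jumps from $\operatorname{Im}z_*^2\approx0.49$ to $-\operatorname{Im}z_*^2$.*

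*(b) For every compact subset $\mathcal K$ that avoids the window $|t-t_k(s)|\le Cs^2$,*
$$
\int_{\mathcal K}|\lambda-\lambda_0|\,dt\,ds\le C_{\mathcal K}\,u^{1/15}.
$$
*At $s=0$ the same bound holds for the integral over $t$ alone.*

*(c) At $s=0$, as $u\to0$, the Fisher zeros below the real axis near $t_k^0$ condense on the line $\operatorname{Re}t=t_k^0$. Their density per site is $|\partial_t(f_+-f_-)|/2\pi>0$.*

The next statement is exact at fixed interaction.

**Theorem 2 (real zeros).** *Let $n_0\le n_*<\infty$. There are $c,C,s_1>0$ with the following property. Let $I\subset[-s_1,s_1]$ be an interval with $|I|\ge C\max_I s^2$. For every $u\le u_0(I)$ and every $L\ge2u^{-1/7}$, the amplitude $\mathcal G$ vanishes at a real point with $s\in I$ and $|t-t_k(s)|\le|I|$. More precisely, this region contains a loop on which $\mathcal G$ either vanishes or has winding number at least $c|I|V$ in modulus.*

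We measure the oscillations by the coherence $C_R(t)=\langle a_0^\dagger a_R\rangle_t$, whose Fourier transform is the quasimomentum distribution. Fix any $R$ beyond nearest neighbours. Let the collapse time $t_k^{\rm c}$ be a minimizer of $C_R$ on $|t-t_k^0|\le1$. With the Bessel functions $J_n$ and the modified Struve function $\mathbf L_0$, put
$$
\beta_J=\tfrac12(z_*+z_*^{-1})J_0(2z_*),\qquad \beta_L=\tfrac12(z_*+z_*^{-1})\mathbf L_0(2z_*).
$$

**Theorem 3 (time scales).** *Let $n_*=\infty$ and let $s$ be small. The collapse times converge as $u\to0$, and in this limit*
$$
\tau_{\rm DQPT}=t_{k+1}-t_k=2\pi(1-\kappa_D\,ds)+O(s^2),\qquad \kappa_D=\frac{4\operatorname{Im}\beta_J}{\operatorname{Im}z_*^2}\approx0.53,
$$
$$
\tau_{\rm CR}=t^{\rm c}_{k+1}-t^{\rm c}_k=2\pi(1+\kappa_C\,ds)+O(s^2),\qquad \kappa_C=4[J_1(2)-J_0(2)]\approx1.41 .
$$

In the proofs we set
$$
\ell=\lfloor u^{-1/7}\rfloor,\qquad \varepsilon=\ell^{-1}\log\ell ,
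$$
so that $\sqrt\varepsilon\le Cu^{1/15}$. Constants never depend on $u$ or $L$. They depend on $n_*$ only in the proof of Theorem 2.

***The initial state.—*** Write $\psi=(V^NN!)^{-1/2}\mathcal P(a^\dagger)|0\rangle$, where
$$
\mathcal P(z)=\sum_{x_1,\dots,x_N}\varphi(x_1,\dots,x_N)\,z_{x_1}\cdots z_{x_N}.
$$
The function $\varphi$ is symmetric, positive and translation invariant, and its mean square is one. It solves $(K+uD)\varphi=E\varphi$. Here $K=\sum_ih_i$, $h$ is the nonnegative lattice Laplacian, and $D=\sum_{i<j}\delta_{x_ix_j}$. The constant trial function gives $E\le uV/2$, and hence $\langle D\rangle\le V/2$. We write $\langle\chi,\varphi\rangle=\sum\chi\varphi$.

Divide $\Lambda$ into boxes $B$ with sides between $\ell$ and $2\ell$. The heat kernel obeys $\|e^{-Th}(\delta_x-\delta_y)\|_1\le C|x-y|/\sqrt T$. We fix $T=C\ell^4$ so that this is at most $1/\ell$ for $x,y$ in the same box.

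**Lemma 1.** $\max\varphi\le e^{C\varepsilon V}$.

*Proof.* A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. The use of stability for lattice systems goes back to Refs. [11,12]; see Ref. [13] for quantum ground states. The coefficient estimate below is in the spirit of Gurvits [14].

The operator $e^{-\tau K}$ acts on $\mathcal P$ by the substitution $z\mapsto e^{-\tau h}z$. This matrix is stochastic, so stability is preserved. The operator $e^{-\tau uD}$ multiplies $z_x^n$ by $e^{-\tau un(n-1)/2}$. This is Laguerre's multiplier sequence, which preserves real-rootedness [15] and preserves stability in each variable [12].

Apply Trotter's formula and Hurwitz's theorem to the imaginary-time evolution of $(\sum_xz_x)^N$. It follows that $\mathcal P$ is stable. By Gårding's theorem [16], the $N$th root of a stable homogeneous polynomial of degree $N$ with positive coefficients is concave for $z\ge0$. Averaging over translations and using $\mathcal P(1,\dots,1)\le V^N$ gives
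$$
\mathcal P(z)\le\Big(\sum_xz_x\Big)^N\qquad(z\ge0).
$$
Take probability vectors $\pi_j$ with multiplicities $N_j\ge1$ summing to $N$. Keeping one term of the multinomial expansion of $\mathcal P(\sum_jN_j\pi_j)\le N^N$ yields
$$
\Big\langle\bigotimes_j\pi_j^{\otimes N_j},\varphi\Big\rangle\le\frac{N^N}{N!}\prod_j\frac{N_j!}{N_j^{N_j}}\le\prod_je\sqrt{N_j}.\tag{1}
$$

Since $D\ge0$, we have $\varphi\le e^{TE}e^{-TK}\varphi$ pointwise. For $x\in B$ we have $e^{-Th}\delta_x\le\pi_B+\ell^{-1}\nu_x$, with probability vectors $\pi_B$ and $\nu_x$. Insert this bound for each particle, expand, and apply (1), treating each $\nu_x$ as a group of size one. For a configuration with box occupations $N_B$, this gives
$$
\varphi\le e^{TE}(1+e/\ell)^N\prod_Be\sqrt{1+N_B}\le e^{C\varepsilon V}.
$$
The last step uses concavity of the logarithm. ∎

Let $b_B=1_B/|B|$, and let $e_y=\delta_y-b_B$ for $y\in B$. Then
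$$
\|e_y\|_1\le2,\qquad\|e^{-Th}e_y\|_1\le\ell^{-1},\qquad\sum_y|e^{-\tau h}e_y(x)|\le2\quad(\tau\ge0).\tag{2}
$$

**Lemma 2.** *For any set $S$ of sites and any function $\chi$ of $N-|S|$ coordinates,*
$$
\Big|\Big\langle\bigotimes_{y\in S}e_y\otimes\chi,\varphi\Big\rangle\Big|\le e^{C\varepsilon V}\ell^{-|S|}\|\chi\|_1 .
$$

*Proof.* Insert $\varphi=e^{TE}e^{-T(K+uD)}\varphi$. By Lemma 1, it suffices to bound the $\ell^1$ norm of $e^{-T(K+uD)}(\bigotimes e_y\otimes\chi)$.

Call the particles carrying an $e_y$ *tagged*. Apply Duhamel's formula to the interactions that involve a tagged particle. After each such interaction, untag the particles involved and repeat. Every term keeps the form $\bigotimes_{y\in S'}e^{-\tau h}e_y\otimes\chi'$. Between interactions, $\|\chi'\|_1$ does not increase.

One interaction untags at most two particles. By the last bound in (2), it multiplies the total norm of the untagged factors by at most $4uV$. Of this, $2uN$ comes from tagged–untagged pairs and $2uV$ from tagged pairs.

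After $n$ interactions at least $|S|-2n$ particles remain tagged. Each contributes a factor $\ell^{-1}$ at time $T$. The norm is therefore at most
$$
\|\chi\|_1\sum_n\frac{(4uVT)^n}{n!}\ell^{2n-|S|}=\|\chi\|_1\,\ell^{-|S|}e^{4uVT\ell^2}.
$$
Finally, $uT\ell^2\le C/\ell$. ∎

***Upper bound on the amplitude.—*** Let $t$ range over a compact subset of $\operatorname{Im}t\le1/n_*$, where $1/\infty=0$. Let $r$ range over a compact subset of $(0,\infty)$, and let $s$ be small and complex. Put $\mu(r)=\max_{|z|=r}|F|\ge1$. Consider the product vectors
$$
\Phi=\prod_x\frac{(a_x^\dagger)^{m_x}}{m_x!}e^{\alpha_xa_x^\dagger}|0\rangle,\qquad|\alpha_x|^2=r,\tag{3}
$$
with $\alpha_x$ constant on each box.

**Lemma 3.** *Where $|F|>1/3$, there is a function $g=\log F+O(s)$ that is analytic in $z$ and $s$. It is analytic in $t$ in the interior and smooth up to the boundary. Set*
$$
M(r)=\max\{\operatorname{Re}g:\ |z|=r,\ |F|\ge\mu/2\},\qquad\Gamma(m)=C^m/\sqrt{m!}.
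$$
*Any two vectors of the form (3) satisfy*
$$
|\langle\Phi'|e^{-itH}|\Phi\rangle|\le e^{VM(r)+CV/\ell}\prod_x\Gamma(m_x)\Gamma(m'_x).
$$

*Proof.* Let $Z(A)$ be the amplitude of the subsystem on $A\subset\Lambda$. Inclusion–exclusion over edges writes $Z(A)$ as a sum over families of vertex-disjoint connected edge sets $\gamma$, called polymers. Each uncovered site contributes its single-site amplitude $F_x$. Each polymer contributes
$$
W(\gamma)=\sum_{\gamma'\subset\gamma}(-1)^{|\gamma\setminus\gamma'|}\langle\Phi'|e^{-itH_{\gamma'}}|\Phi\rangle ,
$$
evaluated on the sites of $\gamma$, with hopping only on $\gamma'$.

Give each edge its own complex hopping $|s_e|\le1$. On $n$ particles the propagator has norm at most $e^{cn}$. A single-site factor of (3) obeys $\|e^{cn_x}\Phi_x\|\le C\,\Gamma(m_x)$. Moreover, $W(\gamma)$ vanishes if any $s_e$ does. Schwarz's lemma in each $s_e$ therefore gives
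$$
|W(\gamma)|\le(C|s|)^{|\gamma|}\prod_{x\in\gamma}\Gamma(m_x)\Gamma(m'_x).\tag{4}
$$
Time derivatives insert polynomials in $n$, and obey bounds of the same form.

Call $x$ *good* if $m_x=m'_x=0$ and $|F_x|\ge\mu/2$, and *bad* otherwise. At a good site, $F_x=F(z_x,t)$ with $z_x=\bar\alpha'_x\alpha_x$.

On sets of good sites, the activities $W(\gamma)/\prod_{x\in\gamma}F_x$ are at most $(C|s|)^{|\gamma|}$. The Kotecký–Preiss criterion [17] then applies for small $s$. Thus $\log Z-\sum_x\log F_x$ is an absolutely convergent sum over clusters. The clusters through a given site with at least $n$ edges have total weight at most $C|s|e^{-n}$.

Share each cluster equally among its sites. Define $g$ as $\log F$ plus the share of one site on $\mathbb Z^d$, for constant $\alpha,\alpha'$ and $m=m'=0$. By number conservation, $g$ depends on $\alpha,\alpha'$ only through $z=\bar\alpha'\alpha$. Comparing clusters inside $A\cap B$ with those on $\mathbb Z^d$ gives, for a set $A$ of good sites,
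$$
\log|Z(A)|\le M|A|+C|s|\big(|\Lambda\setminus A|+V/\ell\big).\tag{5}
$$

In $Z(\Lambda)$, fix the polymers that touch bad sites. The other polymers sum to $Z(A)$, where $A$ consists of the good sites left uncovered. By (5), relative to $e^{VM+CV/\ell}$, each site outside $A$ carries a factor at most $e^{C|s|}/\mu$.

An uncovered bad site with $m_x=m'_x=0$ thus contributes at most $3/4$. We extract the same factor for each covered site by enlarging $C$ in (4). The remaining sum over the fixed polymers costs at most $e^{C|s|}$ per bad site, and $\frac34e^{C|s|}\le1$. The constants at sites with $m_x+m'_x>0$ are absorbed into $\Gamma$. ∎

**Proposition 4.** *For every such $r$,*
$$
V^{-1}\log|\mathcal G(t,s)|\le M(r)-\log r-1+C\varepsilon.\tag{6}
$$

*Proof.* Decompose $z=\sum_BZ_Bb_B+\sum_yz_ye_y$, where $Z_B=\sum_{x\in B}z_x$. Then
$$
\mathcal P(z)=N!\sum_{(N_B),\,m}c(N_B,m)\prod_B\frac{Z_B^{N_B}}{N_B!}\prod_y\frac{z_y^{m_y}}{m_y!},
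$$
with $\sum N_B+|m|=N$ and $c=\langle\bigotimes b_B^{\otimes N_B}\otimes\bigotimes e_y^{\otimes m_y},\varphi\rangle$. Lemma 2 with $S=\operatorname{supp}m$ gives
$$
|c|\le e^{C\varepsilon V}\ell^{-|\operatorname{supp}m|}\,2^{|m|}.
$$
There are at most $e^{C\varepsilon V}$ choices of $(N_B)$. Cauchy's formula,
$$
\frac{Z_B^{N_B}}{N_B!}=r^{-N_B/2}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-iN_B\theta}\exp\big(\sqrt r\,e^{i\theta}Z_B\big),
$$
now expresses $\psi$ as a superposition of vectors (3). Lemma 3 yields
$$
|\mathcal G|\le\frac{N!}{V^N}\,r^{-N}e^{VM+C\varepsilon V}\Big[1+\ell^{-1}\sum_{m\ge1}(2\sqrt r)^m\Gamma(m)\Big]^{2V}.
$$
The bracket is $1+O(1/\ell)$, and Stirling's formula gives (6). ∎

***Saddle points.—*** Call $(t,s)$ *regular* if $g-\log z$ has a critical point $z_0$ that is the unique and nondegenerate maximum of $\operatorname{Re}g$ on its own circle. With $f=g(z_0)-\log z_0-1$, the bound (6) then reads
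$$
w:=\operatorname{Re}f+C\varepsilon-V^{-1}\log|\mathcal G|\ge0.\tag{7}
$$
Regularity is an open condition, and $f$ is locally analytic. Hence $w$ is superharmonic on complex lines. At $s=0$, convexity of $\log\mu$ in $\log r$ shows that $\operatorname{Re}f=\min_r[\log\mu(r)-\log r]-1$, which is single valued.

We must connect $t=0$ to the collapse time through regular points. First take $s=0$ and $n_*=\infty$, and put $q=e^{-it}$. Then $F$ is the deformed exponential function, and $F'(z)=F(qz)$.

**Lemma 5.** *Let $q=-p$ with $0<p\le1$. Then $F/z$ has non-real critical points $z_+$ and $z_-=\bar z_+$, with $\operatorname{Im}z_+>0$. They are the only maxima of $|F|$ on their circle, and both are nondegenerate. Moreover, $\operatorname{Re}\partial_tf_+=-\operatorname{Re}\partial_tf_-<0$.*

*Proof.* The function $F$ arises from $\cos z+\sin z$ by Laguerre's multiplier $p^{n(n-1)/2}$. Its zeros $\zeta_j$ are therefore real [15]. It has order at most one, and it has zeros because $F''(0)<0$.

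On $z=re^{i\theta}$ put $c=\cos\theta$. By Hadamard factorization, $\log|F|^2$ is a sum of the terms $\log(1-2rc/\zeta_j+r^2/\zeta_j^2)$ and terms affine in $c$. Its second derivative in $c$ is thus negative, and it has a unique maximizer $c(r)$, continuous in $r$.

At the maximizer, $\nu(r)=zF'/F$ is real and equals $d\log\mu/d\log r$. It increases continuously from $0$ to $\infty$. Choose $r_*$ with $\nu(r_*)=1$.

Suppose the maximizer $z$ at radius $r_*$ were real. Maximality requires
$$
0\le(z\partial_z)^2\log F=1-\sum_j\frac{z^2}{(z-\zeta_j)^2}.
$$
So no zero lies between $0$ and $z$, and $F>0$ there. But then $(F-zF')'=pzF(p^2z)$ implies $F-zF'\ge1$ at $z$, contradicting $\nu=1$. The maximizers are therefore a conjugate pair, and they are nondegenerate by concavity.

Next, $c(r)>0$ for $r\le r_*$. Indeed, $c(r)=1$ for small $r$. If $c(r)=0$, then $zF'-\nu F=0$ at $z=ir$ with $\nu\le1$. However, the imaginary part of this expression is
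$$
\sum_{n\ \rm odd}(n-\nu)\,p^{n(n-1)/2}\frac{r^n}{n!}>0 .
$$

Finally, $\partial_tf_+=-iz^2F''/2F=-izF''/2F'$ at $z=z_+$. Consequently
$$
\operatorname{Re}\partial_tf_+=\tfrac12\sin\theta\;\partial_c\log|F'| .
$$
The function $\log|F'(z)|=\log|F(-pz)|$ is strictly concave in $c$, with its maximum at $-c(pr_*)<0$. Its derivative at $c(r_*)>0$ is negative. The statement for $f_-$ follows by conjugation. ∎

Now perturb around a time $t^0$ with $q=-p$, allowing small $s$ and large finite $n_*$. On circles of radius near $r_*$, $\operatorname{Re}g$ has two dominant local maxima. As functions of $r$, the corresponding values of $\operatorname{Re}g-\log r-1$ are stationary at $|z_\pm|$. They therefore equal $\operatorname{Re}f_\pm+O((r-|z_\pm|)^2)$.

Put $\Delta=\operatorname{Re}(f_+-f_-)$ and $\xi=\operatorname{Re}(t-t^0)$. When $\xi=s=0$, conjugation gives $\Delta=0$ and $|z_+|=|z_-|$. Lemma 5 gives $\partial_\xi\Delta<0$. Hence
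$$
\big||z_+|-|z_-|\big|\le C(|\xi|+|s|)\le C'(|\Delta|+|s|).
$$
Choose $r$ as the radius of the dominant critical point. In a small neighbourhood of $(t^0,0)$ we obtain
$$
(t,s)\text{ is regular with }f=f_\pm\quad\text{if }\pm\Delta>C|s|^2,\tag{8}
$$
and, throughout this neighbourhood,
$$
V^{-1}\log|\mathcal G|\le\max_\pm\operatorname{Re}f_\pm+C|s|^2+C\varepsilon.\tag{9}
$$
At $t^0=t_k^0$, the equation $\Delta=0$ defines the curve $t_k(s)$. For $n_*=\infty$ and $s=0$, we have $F''=-F$ there, so $\partial_tf_\pm=iz_\pm^2/2$. This proves Theorem 1(a).

**Lemma 6.** *At $s=0$, for $n_*\ge n_0$, a path of regular points in $\operatorname{Im}t<0$ joins a half-disc around $t=0$ to the points just left of $t=\pi$.*

*Proof.* Regularity on a compact set persists for large $n_*$, so take $n_*=\infty$. Points with $0<q\le1$ are regular, because $F$ has positive coefficients there. By (8), so are the points just left of the line $\operatorname{Re}t=\pi$. It remains to cross the strip $0\le\operatorname{Re}t<\pi$ at small $|q|$.

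Write $q=\sigma^2$ with $\sigma=\sigma_1+i\sigma_2$ and $\sigma_1\ge0$, and put $z=\zeta/\sigma$. Then
$$
F/z=1+\sigma(\zeta^{-1}+\zeta/2)+O(\sigma^4),
$$
which has a critical point $\zeta_0=\sqrt2+O(\sigma^3)$. On the circle $\zeta=\zeta_0e^{i\theta}$,
$$
Q(\theta):=|F/z|^2=1+2\sqrt2\,\sigma_1\cos\theta+2|\sigma|^2\cos^2\theta+O(|\sigma|^4),
$$
and the remainder may be differentiated. We have $Q'(0)=0$, and $Q''<0$ for $|\theta|\le\pi/6$ and small $\sigma\ne0$.

At $\sigma_1=0$ the local maximum $\theta=0$ is global, by the concavity shown in Lemma 5. For $\pi/6\le|\theta|\le\pi$,
$$
\partial_{\sigma_1}[Q(0)-Q(\theta)]=2\sqrt2(1-\cos\theta)+O(|\sigma|)>0 .
$$
So $\theta=0$ is the unique maximum when $\sigma_1>0$. ∎

***Lower bound on the amplitude.—*** We use the following standard consequence of the mean value inequality and Poisson's formula [18].

**(H)** Let $w\ge0$ be superharmonic in a domain and lower semicontinuous up to a straight piece of its boundary. Its integral over a compact subset, or over a compact segment in the domain or in that boundary piece, is at most $C$ times its infimum over any given compact subset. The constant depends only on the geometry.

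Start at $s=0$ and $t=-i\tau$, with $\tau>0$ small. Let $D_v=\sum_xv(n_x)$, and let $\bar v$ be the mean of $v$ under the Poisson law of mean one. Then $f=-\tau\bar v+O(\tau^2)$. Jensen's inequality gives $\log\mathcal G\ge-\tau\langle D_v\rangle$.

Apply Jensen's inequality also to $D-D_v\ge0$. Uniformly placed particles have Poisson occupations conditioned on an event of probability at least $1/(e\sqrt V)$. By Lemma 1,
$$
-\tau\langle D-D_v\rangle\le\log\langle e^{-\tau(D-D_v)}\rangle\le V\big[-\tau(\tfrac12-\bar v)+C\tau^2+C\varepsilon\big].
$$
Together with $\langle D\rangle\le V/2$, this gives $w(-i\tau)\le C(\tau^2+\varepsilon)$.

Take a fixed regular half-disc around $0$. The middle third of its arc has harmonic measure at least $c\tau$ as seen from $-i\tau$. With $\tau=\sqrt\varepsilon$, we find $\inf w\le C\sqrt\varepsilon$ on this arc.

By Lemma 6 and (H), the integral of $w$ is at most $C\sqrt\varepsilon$ on compact sets and real segments to the left of $t=\pi$. At $s=0$, the maps $t\mapsto t+2\pi$ and $t\mapsto-\bar t$ preserve $w$. The bound therefore holds on both sides of every $t_k^0$. Since $\lambda-\lambda_0=2w-2C\varepsilon$, this proves Theorem 1(b) at $s=0$.

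The subharmonic functions $V^{-1}\log|\mathcal G|$ are locally bounded above, and we have shown that they converge off a line. They therefore converge in $L^1_{\rm loc}$ [18]. Taking Laplacians proves Theorem 1(c).

For $s\ne0$, choose a small closed disc $\mathcal D$ in $\operatorname{Im}t<0$ on either side of $t_k^0$. Reduce $s_0$ so that $\mathcal D\times\{|s|\le2s_0\}$ is regular. Applying (H) in the variable $s$ gives
$$
\int_{-s_0}^{s_0}\inf_{t\in\mathcal D}w(t,s)\,ds\le C\int_{\mathcal D}w(t,0)\,d^2t\le C\sqrt\varepsilon .
$$
For fixed real $s$, each region (8) is connected within a small rectangle below the real axis, because $\Delta$ is monotone in $\operatorname{Re}t$. Apply (H) in $t$ and integrate over $s$. This completes the proof of Theorem 1. ∎

***Time scales.—*** Let $n_*=\infty$. The single-edge polymers give
$$
\partial_sg\big|_{s=0}=\frac{2d\,iz}{F(z,t)^2}\int_0^tF(ze^{-i\tau},t)\,F(ze^{-i(t-\tau)},t)\,d\tau .
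$$
At $t=t_k^0$ the integrand is $\cos(2z\cos\tau)-i\sinh(2z\sin\tau)$. Its integral is $t_k^0J_0(2z)-i\pi\mathbf L_0(2z)$.

At a critical point, the identities $F^2+F'^2=2$ and $zF'=F$ give $z/F^2=(z+z^{-1})/2$. For $\Theta=f_+-f_-$ we obtain, at $(t_k^0,0)$,
$$
\partial_t\Theta=-\operatorname{Im}z_*^2,\qquad\partial_s\Theta=4\pi d\big[-(2k+1)\operatorname{Im}\beta_J+i\operatorname{Im}\beta_L\big].\tag{10}
$$
Thus $t_k(s)=t_k^0(1-\kappa_Dds)+O(s^2)$.

The constants can be checked by hand. The map $z\mapsto\tan(z+\pi/4)$ has at most one fixed point in the upper half-plane, by Schwarz's lemma. It moves $0.2266+1.0814i$ by less than $10^{-4}$, and its derivative has modulus below $0.6$ within distance $10^{-3}$. This locates $z_*$. Five terms of the power series give
$$
z_*^2\approx-1.118+0.490i,\qquad\beta_J\approx0.572+0.065i,\qquad\beta_L\approx-0.090+0.167i .
$$

For the coherence, let $O=\sum_x(a_x^\dagger a_{x+R}+\text{h.c.})$. Consider $\langle\psi|e^{itH}e^{\omega O}e^{-itH}|\psi\rangle$ for real $t,s$ and small real $\omega$. Lemma 3 and Proposition 4 apply to this amplitude, with $F=e^z$ and with extra edges $\{x,x+R\}$ of strength $\omega$. Their proofs use only factorization, number conservation and the norm bound $e^{cn}$.

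The critical point near $z=1$ is regular. By unitarity, $g=z$ at $\omega=0$. Hence $f=2\omega C_R^0+O(\omega^2)$, where $C^0_R$ is the coherence evolved from the coherent state of unit amplitude. The expansion shows that $C_R^0$ is smooth in $(t,s)$.

Jensen's inequality gives $2\omega C_R\le2\omega C_R^0+C\omega^2+C\varepsilon$. Taking $\omega=\pm\sqrt\varepsilon$ yields
$$
|C_R-C_R^0|\le C\sqrt\varepsilon .
$$
At $s=0$ we have $C_R^0=e^{2\cos t-2}$, whose minima are nondegenerate. The collapse times therefore converge to the minima of $C_R^0$.

We expand $C_R^0$ in the hopping, as in Ref. [8]. No edge touches both $0$ and $R$, so $C_R^0=|\alpha+\alpha_1|^2+O(s^2)$, with $\alpha=e^{q-1}$ and $q=e^{-it}$. First-order perturbation theory with $a(t)=e^{-itn}a$ gives
$$
\alpha_1=-\frac{2ids}{e^2}\int_0^t\Big[(q-e^{-i\tau})e^{e^{i\tau}+qe^{-i\tau}}-qe^{i\tau}e^{e^{-i\tau}+qe^{i\tau}}\Big]d\tau .
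$$
Let $S_j(q)=\sum_nq^n/[n!(n+j)!]$. The mean of the integrand over one period is $qS_0-(1+q)S_1$. Therefore
$$
\log\frac{C_R^0(t+2\pi)}{C_R^0(t)}=8\pi ds\operatorname{Im}\Psi(e^{-it})+O(s^2),
$$
where $\Psi(q)=e^{-1-q}[qS_0-(1+q)S_1]$.

Near a minimum, $\log C_R^0=-4+(t-t_k^0)^2+\cdots$ at $s=0$. Each period thus shifts the minimum by an additional $-4\pi ds\,\Psi'(-1)$. Since $S_0'=S_1$, we have $\Psi'(-1)=2[J_0(2)-J_1(2)]$. This proves Theorem 3. ∎

***Real zeros.—*** For finite $n_*$, the bounds (7)–(9) extend to a strip above the real time axis. For large $n_*$, Eq. (10) shows that $\operatorname{Im}\partial_s\Theta\ne0$. By conjugation symmetry, $\partial_t\Theta$ is real at $(t_k^0,0)$.

We use a standard consequence of Jensen's formula and the Borel–Carathéodory theorem [19].

**(J)** Let $Y$ be analytic on $|\zeta|\le4\rho$, with $|Y|\le e^A$. Suppose $|Y|\ge e^{-A}$ somewhere in $|\zeta|\le\rho$. Then $\arg Y$ changes by at most $C(1+A)$ along any zero-free part of $[-\rho,\rho]$.

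Put $\varrho=c_1|I|$ with $c_1$ small, and let $\hat t(s)=t_k^0+t_k'(0)s$. The hypothesis on $I$ ensures that $\varrho$ exceeds a large multiple of $\max_Is^2$.

Consider a parallelogram with long sides $t=\hat t(s)\mp\xi_\pm$, where $\xi_\pm\in[\varrho,2\varrho]$. These sides lie in the two regions (8). The short sides lie at values $s',s''$ in the two outer quarters of $I$. By Theorem 1(b) and Fubini's theorem, we can choose the four sides so that each contains a point with $w\le C_I\sqrt\varepsilon$. If $\mathcal G$ vanishes on a side, we are done.

On each long side, $w\ge0$ is superharmonic in a fixed complex neighbourhood of $I$. By (H), each disc of a fixed fine cover contains a point with $w\le C_I\sqrt\varepsilon$. Applying (J) in these discs shows that the argument of $\mathcal Ge^{-Vf_\pm}$ changes by at most $C_I\sqrt\varepsilon\,V$.

On each short side, (9) gives $|\mathcal Ge^{-Vf_+}|\le e^{C\varrho V}$ in a disc of radius $8\varrho$, once $u$ is small. At the chosen point the modulus is at least $e^{-C\varrho V}$. By (J), the argument changes by at most $C\varrho V$.

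Around the closed loop, $\operatorname{Im}f_+$ returns to its initial value. The total change of $\arg\mathcal G$ is therefore, up to sign, $V$ times the change of $\operatorname{Im}\Theta$ along one long side, plus the errors above. Its modulus is at least
$$
V\Big(\tfrac14|\operatorname{Im}\partial_s\Theta|\,|I|-Cc_1|I|-C_I\sqrt\varepsilon\Big).
$$
Choose $c_1$ small and then $u$ small. The winding number is then at least $c|I|V$ in modulus, so $\mathcal G$ vanishes inside the loop. This proves Theorem 2. ∎

***Concluding discussion.—*** The kinks reported in Ref. [2] have a counterpart in every dimension, for the exact weakly interacting ground state. They arise from an exchange of two complex conjugate saddle points. This is the familiar mechanism by which competing complex free energies produce lines of zeros [20].

The equality of the DQPT period and the collapse period is not an exact principle. At weak initial interaction it holds for $s=0$ and fails at first order in $s$. Both periods also differ from the period $2\pi(1+6ds+\cdots)$ set by the Mott gap, which confirms that conclusion of Ref. [2]. Those simulations have $u\ge1$, so they lie outside the regime treated here.

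The results have three limitations:

1. At fixed $u>0$ we bound the distance to a kinked function, in an integral norm. We do not prove that $\lim_{L\to\infty}\lambda$ exists and has a sharp kink. At $s=0$ the kink becomes sharp when $u\to0$, however slowly.
2. For $s\ne0$ a time window of width $O(s^2)$ remains unresolved.
3. The exact zeros of Theorem 2 require a finite, though arbitrarily large, $n_*$. For $n_*=\infty$ the amplitude has no bound of volume order above the real time axis, and the winding argument does not apply.
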